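\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Euler scheme with discontinuous coefficients]
{Weak error of the Euler scheme for diffusions with coefficients jumping across an interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the leading term of the weak error of the Euler scheme for uniformly elliptic diffusions in $\R^d$ whose diffusion matrix and drift jump across a smooth hypersurface. For time step $h$ and a H\"older test function, the error is $c\sqrt h+o(\sqrt h)$. The remainder is $O(h)$ when the test function has a bounded H\"older gradient. The constant $c$ is an explicit local time integral involving $\zeta(1/2)$. It follows that the scheme regains weak order one if the interface is moved by $0.5826\ldots\sqrt h$ times the jump of the normal volatility. Bounds in total variation are also obtained.
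\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Gamma=\{\rho=0\}$ be a hypersurface in $\R^d$, $d\ge1$. Here $\rho$ is a smooth function whose derivatives of order at least one are bounded, and for some $r_0>0$,
$$
|D\rho|\ge r_0\quad\text{in }\cT:=\{|\rho|<r_0\}.
$$
Hyperplanes are of this form, and so are finite or periodic families of disjoint smooth closed hypersurfaces.

We study the stochastic differential equation
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x,
\end{equation}
where $(b,\sigma)=(b_+,\sigma_+)$ in $\{\rho\ge0\}$ and $(b,\sigma)=(b_-,\sigma_-)$ in $\{\rho<0\}$. The vectors $b_\pm$ and the $d\times d$ matrices $\sigma_\pm$ belong to $C_b^\infty(\R^d)$, and $a_\pm:=\sigma_\pm\sigma_\pm^\top\ge\lambda I$ for some $\lambda>0$. No relation between the two sides is assumed. Given $T>0$ and $N\ge2$, we set $h=T/N$, $Y_0=x$, and
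\begin{equation}\label{scheme}
\begin{split}
&Y_{k+1}=Y_k+h\,b_\iota(Y_k)+\sigma_\iota(Y_k)\big(W_{(k+1)h}-W_{kh}\big),\\
&\text{where }\iota=+\text{ if }\rho(Y_k)\ge\sqrt h\,\theta(Y_k),\text{ and }\iota=-\text{ otherwise}.
\end{split}
\end{equation}
The shift $\theta$ is a bounded Lipschitz function with bounded derivatives of all orders in $\cT$. The usual Euler scheme is the case $\theta=0$.

For smooth coefficients, the weak error $\E f(Y_N)-\E f(X_T)$ is of order $h$ and has an asymptotic expansion \cite{TT,BT}. Rates for H\"older diffusion coefficients or irregular drifts can be found in \cite{MP,KM,KLY}. When $\sigma$ is discontinuous, weak convergence without a rate was proved in \cite{CS,Y}, and Lejay and Martinez \cite{LM} pointed to the speed of convergence as an open problem, already in one dimension. For $d=1$ the strong error is now known to be of exact order $1/\log N$ \cite{NT,MS}, so it says little about the weak error. The closest weak estimates concern operators in divergence form. Martinez and Talay \cite{MT} transformed such an operator on the line into an equation of type \eqref{sde} and obtained every weak order below $1/2$ for suitable test functions. \'Etor\'e and Martinez \cite{EM} proved a rate for a transformed scheme in several dimensions, with test functions in an iterated domain of the generator. See also \cite{Fr} for a scheme whose steps are skew Brownian motions. To our knowledge, the leading error term of the Euler scheme for \eqref{sde} has not been identified in any dimension.

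In this paper we compute that term. It is of order $\sqrt h$, and one explicit choice of $\theta$ cancels it for all test functions, starting points, and final times at once.

As in \cite{TT}, we sum the one-step errors of the scheme applied to the solution $u$ of the backward equation. The structure of $D^2u$ comes from the regularity theory for non-divergence form equations in layered and composite media \cite{KK,D,DX}, in which tangential derivatives are estimated first and the second normal derivative is recovered from the equation. Only this last derivative jumps across $\Gamma$. The main part of the one-step error is therefore a function of the normal variable, and it leads to a Poisson equation for the oscillating random walk of Kemperman \cite{Ke}. We solve this equation by the Wiener--Hopf factorization. Ladder heights were used to describe invariant measures of such walks in \cite{Bo,V}, and a local limit theorem in the lattice case is given in \cite{EPW}. The idea of compensating overshoots by a displacement of size $\sqrt h$ is due to \cite{S,BGK,GM}, where it is applied to an absorbing boundary.

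An interface differs from an absorbing boundary in that the scheme crosses it about $h^{-1/2}$ times. Moreover, within distance $\sqrt h$ of $\Gamma$, the scheme is not a small perturbation of the diffusion. We deal with the accumulated error by adding two correctors to $u$. We also need a sharp bound on the probability that the scheme is near $\Gamma$ at a fixed time; see Lemma \ref{lem layer}.

Define the normal volatilities and the critical shift by
$$
s_\pm=|\sigma_\pm^\top D\rho|,\qquad \theta_*=\beta\,(s_+-s_-),\qquad
\beta=-\frac{\zeta(1/2)}{\sqrt{2\pi}}=0.5826\ldots,
$$
where $\zeta$ is the Riemann zeta function. For a Borel function $f$, let $|f|_0=\sup|f|$. Let $|f|_\gamma$ be its $\gamma$-H\"older seminorm if $0<\gamma\le1$, and let $|f|_\gamma=|Df|_0+|Df|_{\gamma-1}$ if $1<\gamma\le2$. Put
$$
R_\gamma(h)=h^{(1+\gamma)/2}\ \ (\gamma<1),\qquad R_1(h)=h\log N,\qquad R_\gamma(h)=h\ \ (\gamma>1).
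$$
For $\tau>0$, the function $u(\tau,x)=\E_xf(X_\tau)$ is $C^1$ in $x$, and its restrictions $u_\pm$ to $\{\pm\rho>0\}$ are smooth up to $\Gamma$ (Lemma \ref{lem pde}). Hence there is a scalar function $J$ such that
\begin{equation}\label{def J}
D^2u_+-D^2u_-=J\,D\rho\otimes D\rho\quad\text{on }\Gamma.
\end{equation}
Finally, $\ell$ is the local time of $\rho(X)$ at zero, normalized by Tanaka's formula
$$
d\rho(X_t)^+=\one_{\rho(X_t)>0}\,d\rho(X_t)+\tfrac12\,d\ell_t .
$$

The following expansion is our main result.

\begin{theorem}\label{thm main}
Let $\gamma\in(0,2]$ and $|f|_\gamma<\infty$. Then the integral
\begin{equation}\label{def E}
\cE(T,x):=\frac12\,\E_x\int_0^T(\theta-\theta_*)(X_t)\,J(T-t,X_t)\,d\ell_t
\end{equation}
converges absolutely and $|\cE(T,x)|\le C|f|_\gamma$. For all $x\in\R^d$ and $N\ge2$,
\begin{equation}\label{expansion}
\big|\E_xf(Y_N)-\E_xf(X_T)-\sqrt h\,\cE(T,x)\big|\le C|f|_\gamma R_\gamma(h),
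\end{equation}
where $C$ depends only on $d,\lambda,r_0,T,\gamma$, and the assumed bounds for $\rho,\theta,b_\pm,\sigma_\pm$.
\end{theorem}

The choice $\theta=\theta_*$ moves the numerical interface into the phase with the larger normal volatility. To leading order the displacement is $\beta\sqrt h\,\big||\sigma_+^\top n|-|\sigma_-^\top n|\big|$, where $n$ is the unit normal. This restores the order known for smooth coefficients.

\begin{corollary}\label{cor shift}
Let $\theta=\theta_*$ and $\gamma\in(1,2]$. Then
$$
|\E_xf(Y_N)-\E_xf(X_T)|\le C|f|_\gamma\,h .
$$
Moreover, the $1$-Wasserstein distance between the laws of $Y_N$ and $X_T$ is at most $Ch\log N$.
\end{corollary}

For test functions without any regularity we have bounds in total variation.

\begin{theorem}\label{thm tv}
For every bounded Borel function $f$,
$$
|\E_xf(Y_N)-\E_xf(X_T)|\le C|f|_0\sqrt h\,\log N .
$$
If $\theta=\theta_*$, the factor $\log N$ can be omitted.
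\end{theorem}

The next theorem tells when the usual Euler scheme loses half an order. Jumps of the drift, or of the tangential and mixed entries of the diffusion matrix, play no role in this.

\begin{theorem}\label{thm sharp}
Let $\theta=0$. If $s_+=s_-$ on $\Gamma$, then $\cE=0$ for every $f$ in Theorem \ref{thm main}. Otherwise, there is a compactly supported $f\in C^{1,1}$ such that $\cE(T,\cdot)\not\equiv0$ for all sufficiently small $T$. In that case the weak order of the Euler scheme is exactly $1/2$.
\end{theorem}

\begin{remark}\label{rmk obm}
Let $X$ be the oscillating Brownian motion: $d=1$, $b=0$, $\sigma=p$ on $[0,\infty)$, and $\sigma=q$ on $(-\infty,0)$, with constants $p,q>0$. For every $T>0$, formula \eqref{expansion} gives
$$
\E_0Y_N^+-\E_0X_T^+=\beta\,\frac{(p-q)^2}{p+q}\,\sqrt h+O(h\log N).
$$
\end{remark}

\begin{remark}
Our constants depend on $r_0$, so interfaces which touch or cross are not covered. We do not claim that the logarithms above are necessary.
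\end{remark}

Section \ref{sec prelim} collects notation, estimates for the backward equation, and the solution of the one-dimensional problem. Theorem \ref{thm main} and Corollary \ref{cor shift} are proved in Section \ref{sec main}. Theorems \ref{thm tv} and \ref{thm sharp} and the formula in Remark \ref{rmk obm} are proved in Section \ref{sec other}. The appendix derives the piecewise regularity that we use from a theorem in \cite{KK}.

\section{Preliminaries}\label{sec prelim}

\subsection{Notation and definitions}

Positive constants $C,c$, and those implicit in $O(\cdot)$, depend only on the quantities listed in Theorem \ref{thm main} and on the order of the derivatives being estimated. In this section, times and squared radii are at most $16T$. We write $y^\pm=\max(\pm y,0)$ and identify the signs $\iota=\pm$ with $\pm1$.

Let $L_\pm=\frac12a_\pm^{ij}D_{ij}+b_\pm^iD_i$, and let $L$ equal $L_\pm$ in $\{\pm\rho>0\}$. We set $P_\tau f(x)=\E_xf(X_\tau)$ and
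$$
Q_r=Q_r(\tau_0,x_0)=(\tau_0-r^2,\tau_0]\times B_r(x_0),\qquad p_0=d+3.
$$
By $\bar Y_t$ we denote the usual continuous interpolation of \eqref{scheme}. It is an It\^o process whose coefficients are frozen on each time step, and $\bar Y_{kh}=Y_k$.

Closeness to $\Gamma$ is measured by the weights
$$
\omega_r=\exp\Big(-\sqrt{1+\rho^2/r^2}\Big),\qquad r>0.
$$
They increase with $r$, are comparable to $e^{-|\rho|/r}$, and satisfy
\begin{equation}\label{weight}
\omega_r(y)\le e^{C|x-y|/r}\omega_r(x).
\end{equation}
For a given $\gamma\in[0,2]$, we abbreviate
$$
m=m(\tau)=\tau^{(\gamma-2)/2},\qquad M=M(\tau)=\tau^{(\gamma-3)/2}.
$$
Note that $1\le Cm$ and $m\le CM$.

\subsection{Some properties of the backward equation}

The first lemma is proved in the appendix.

\begin{lemma}\label{lem pde}
{\rm(i)} Equation \eqref{sde} has a weak solution, which is unique in law and Markov. If $f$ is a Borel function of at most linear growth and $F$ is bounded and Borel, then
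$$
w(\tau)=P_\tau f+\int_0^\tau P_{\tau-t}F(t)\,dt
$$
is continuous and locally in $W^{1,2}_{p_0}$ for $\tau>0$, and $(\partial_\tau-L)w=F$.

{\rm(ii)} For each $n$ there is $n'$ with the following property. Let $w\in W^{1,2}_{p_0}(Q_r)$ satisfy $(\partial_\tau-L)w=F$ and $|w|\le A$. Suppose that $r^{2+2i+k}|\partial_\tau^iD^kF|\le A$ off $\Gamma$ for $2i+k\le n'$. Then $w$ and $Dw$ are continuous, and
$$
r^{2i+k}|\partial_\tau^iD^kw|\le CA\quad\text{in }Q_{r/2}\text{ off }\Gamma,\qquad 2i+k\le n.
$$
\end{lemma}

\begin{lemma}\label{lem u}
Let $\gamma\in[0,2]$, $|f|_\gamma\le1$, $u(\tau)=P_\tau f$, and $0<\tau\le T$. Off $\Gamma$ we have
\begin{equation}\label{est u}
|Du|\le Cm,\qquad|\partial_\tau^iD^ku|\le C\tau^{(\gamma-2i-k)/2}\quad\text{for }2i+k\ge2.
\end{equation}
The function $J$ has a smooth extension to $(0,T]\times\R^d$, supported in $\{|\rho|\le\frac{r_0}2\sqrt{\tau/T}\}$, such that
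\begin{equation}\label{est J}
|\partial_\tau^iD^kJ|\le Cm\,\tau^{-i-k/2}\omega_{\sqrt\tau}\quad\text{for all }i,k\ge0,
\end{equation}
and, for $\iota=\pm$,
\begin{equation}\label{jump}
\Big|(L_\iota-L)u+\frac\iota2s_\iota^2J\Big|\le CM|\rho|\quad\text{in }\{\iota\rho<0\}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $(\tau_0,x_0)$ and let $r^2=\tau_0/2$. Let $l=0$ if $\gamma=0$, let $l=f(x_0)$ if $0<\gamma\le1$, and let $l$ be the affine Taylor polynomial of $f$ at $x_0$ if $\gamma>1$. Since $\E_x|X_\tau-x|^2\le C\tau$ and $|\E_xX_\tau-x|\le C\tau$, we have $|u-l|\le Cr^\gamma$ in $Q_r$. Also $(\partial_\tau-L)(u-l)=b\cdot Dl$. Lemma \ref{lem pde} with $A=Cr^\gamma$ gives \eqref{est u}.

On $\Gamma$ we have $Du_+=Du_-$. The symmetric matrix $D^2u_+-D^2u_-$ thus annihilates tangent vectors, which justifies \eqref{def J}. Let $\pi:\cT\to\Gamma$ be the projection along the flow of $D\rho/|D\rho|^2$. Its derivatives of positive order are bounded. Take a smooth function $\eta$, equal to one near zero and supported in $\{|t|\le r_0/(2\sqrt T)\}$. The extension $J(\tau,\pi(x))\,\eta(\rho(x)/\sqrt\tau)$ satisfies \eqref{est J} by \eqref{est u}.

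Since $u$ is continuous, $\partial_\tau u_+=\partial_\tau u_-$ on $\Gamma$, that is, $L_+u_+=L_-u_-$. Hence, on $\Gamma$,
$$
(L_\iota-L_{-\iota})u_{-\iota}=L_\iota u_{-\iota}-L_\iota u_\iota=-\frac\iota2s_\iota^2J .
$$
So the function estimated in \eqref{jump} vanishes on $\Gamma$. It is bounded by $Cm$, and its gradient is bounded by $CM$. Integration along the flow proves \eqref{jump} in $\cT$, and the bound $Cm$ proves it outside $\cT$.
\end{proof}

\subsection{Some auxiliary lemmas}

We next estimate the time spent near the interface.

\begin{lemma}\label{lem occ}
Let $Z$ be either $X$ or $\bar Y$, and let $0<2r_1\le r_2$. Then
\begin{equation}\label{occ}
\sup_{t\le r_2^2}\E_x\omega_{r_2}(Z_t)+\frac1{r_1r_2}\E_x\int_0^{r_2^2}\omega_{r_1}(Z_t)\,dt\le C\omega_{r_2}(x).
\end{equation}
Moreover, for $t,r^2\in(0,T]$,
\begin{equation}\label{fixed time}
P_t\omega_r\le\frac{Cr}{r+\sqrt t}\,\omega_{2(r+\sqrt t)} .
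\end{equation}
\end{lemma}

\begin{proof}
Let $\phi=(r_1^2+\rho^2)^{1/2}$ and $g=e^{-\phi/r_2}$. Then $g$ is comparable to $\omega_{r_2}$, and $\omega_{r_1}=e^{-\phi/r_1}$. By ellipticity, the drift of $g(Z_t)$ is at most
$$
Cr_2^{-2}g-\frac c{r_1r_2}\Big(\frac{r_1}\phi\Big)^3g\,|D\rho|^2,
$$
evaluated at $Z_t$. Since $r_2\ge2r_1$, we have $(r_1/\phi)^3g\ge c\,\omega_{r_1}$. Outside $\cT$ we also have $\omega_{r_1}\le e^{-r_0/(2r_1)}g\le Cr_1g$. The drift is therefore everywhere at most $C_1r_2^{-2}g-c(r_1r_2)^{-1}\omega_{r_1}$. It\^o's formula for $e^{-C_1t/r_2^2}g(Z_t)$ gives \eqref{occ}.

If $r\ge\sqrt t$, then \eqref{fixed time} follows from the first term in \eqref{occ}. Let $r<\sqrt t$. The Krylov--Safonov Harnack inequality \cite{KS}, applied to the positive solution $P_\tau\omega_r$ in $(t/2,4t)\times B_{\sqrt t}(x)$, gives $P_t\omega_r(x)\le CP_\tau\omega_r(x)$ for $2t\le\tau\le3t$. We average in $\tau$ and use \eqref{occ} with $r_1=r$ and $r_2=2\sqrt t$.
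\end{proof}

For $p,q>0$ and a standard normal variable $\xi_0$, the transition operator of the oscillating Gaussian walk is
\begin{equation}\label{def S}
Sg(z)=\E g(z+p\xi_0)\quad(z\ge0),\qquad Sg(z)=\E g(z+q\xi_0)\quad(z<0).
\end{equation}
The constant $\beta$ enters through the following lemma.

\begin{lemma}\label{lem cell}
Let $p,q$ range over a compact interval of $(0,\infty)$. There is a function
\begin{equation}\label{form Phi}
\Phi(z;p,q)=\one_{z\ge0}\Big[\big(z+\beta(p-q)\big)^2+c_0(p^2+q^2)\Big]+\Phi_0(z;p,q)
\end{equation}
such that
\begin{equation}\label{cell}
(S-1)\Phi=p^2\one_{z\ge0}\quad\text{for all }z\in\R.
\end{equation}
Here $c_0\in\R$ is an absolute constant. The function $\Phi_0$ is Lipschitz in $(z,p,q)$ on each of the sets $\{z\ge0\}$ and $\{z<0\}$. On these sets, $\Phi_0$ and its first derivatives are bounded by $Ce^{-\kappa|z|}$, where $C$ and $\kappa\in(0,1]$ depend only on the interval.
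\end{lemma}

\begin{proof}
In this proof, a subscript $t\ne0$ denotes the image of a measure or distribution under $y\mapsto ty$. Let $\cG$ be the standard normal law. Let $\nu$ be the law of the first ascending ladder height $H$ of the random walk with step law $\cG$, and let $U=\sum_{n\ge0}\nu^{*n}$. We use the following classical facts.
\begin{itemize}
\item[(a)] $\delta_0-\cG=(\delta_0-\nu)*(\delta_0-\nu_{-1})$; see \cite[XII.3, XVIII.3]{F}.
\item[(b)] $\mu:=\E H=1/\sqrt2$ and $\E H^2/(2\mu)=\beta$; see \cite{S,CP}.
\item[(c)] $\mu U([0,t])-t\to\E H^2/(2\mu)$ as $t\to\infty$; see \cite[XI.3]{F}.
\item[(d)] $U-\delta_0$ has a bounded density which tends to $1/\mu$ exponentially fast.
\end{itemize}
For (d), note that by (a), $\nu$ is the restriction of $\cG*U_{-1}$ to $(0,\infty)$. It thus has a bounded density with a Gaussian tail, and the renewal theorem with exponential rate \cite[VII.2]{A} applies to $U-\delta_0=U*\nu$.

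Define the signed measure $\Lambda=\mu U-\one_{y>0}\,dy$ on $[0,\infty)$. It has total mass $\beta$. Its tail $\bar\Lambda(t)=\Lambda((t,\infty))$ is Lipschitz on $[0,\infty)$, and
\begin{equation}\label{tail}
|\bar\Lambda(t)|+|\bar\Lambda'(t)|\le Ce^{-ct}.
\end{equation}
Let $K=\mu U'=\delta_0+\Lambda'$, and let $V$ be the probability measure $\mu^{-1}\bP(H>y)\one_{y>0}\,dy$. Since $\mu V'=\delta_0-\nu$, we have $K*V=\delta_0$. By (a), (b), and scaling,
$$
K_t=\delta_0+t(\Lambda_t)',\qquad K_t*V_t=\delta_0,\qquad\cG_t-\delta_0=\frac{t^2}2(V_t*V_{-t})''.
$$
All these distributions have exponential tails. They may therefore be convolved in any order with each other and with a function of polynomial growth. Set
$$
\Phi=K_p*K_{-q}*(z^+)^2 .
$$
Then
\begin{align*}
(\cG_p-\delta_0)*\Phi&=p^2\,V_{-p}*\big(\one_{z>0}-q\Lambda_{-q}\big),\\
(\cG_q-\delta_0)*\Phi&=q^2\,V_q*\big(\one_{z>0}+p\Lambda_p\big).
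\end{align*}
The measures $V_{-p}$ and $\Lambda_{-q}$ are supported in $(-\infty,0]$, so the first expression equals $p^2$ on $(0,\infty)$. The second vanishes on $(-\infty,0)$. This proves \eqref{cell} almost everywhere. Expanding the convolutions gives the right-continuous version
\begin{align*}
\Phi(z)=(z^+)^2&+2p\int(z-py)^+\Lambda(dy)-2q\int(z+qy)^+\Lambda(dy)\\
&-2pq\iint\one_{z-py+qy'\ge0}\,\Lambda(dy)\Lambda(dy').
\end{align*}
For this version both sides of \eqref{cell} are right-continuous, so \eqref{cell} holds everywhere. Since $\Lambda$ has mass $\beta$, the last formula has the form \eqref{form Phi}, with $c_0=-\beta^2-2\int y\,\Lambda(dy)$ and
$$
\Phi_0=\begin{cases}
\displaystyle 2p\int(py-z)^+\Lambda(dy)+2pq\int\bar\Lambda\Big(\frac{z+qy}p\Big)\Lambda(dy),&z\ge0,\\[3mm]
\displaystyle -2q\int(qy-|z|)^+\Lambda(dy)-2pq\int\bar\Lambda\Big(\frac{|z|+py}q\Big)\Lambda(dy),&z<0.
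\end{cases}
$$
The bounds for $\Phi_0$ now follow from \eqref{tail}.
\end{proof}

\section{Proofs of Theorem \ref{thm main} and Corollary \ref{cor shift}}\label{sec main}

We fix $\kappa$ from Lemma \ref{lem cell} for an interval containing the values of $s_\pm$ on $\cT$, and set
$$
\ep=\sqrt h,\qquad\rho_h=\rho-\ep\theta,\qquad\omega=\omega_{\ep/\kappa},\qquad\Pi g(x)=\E_xg(Y_1).
$$

\subsection{The scheme near the interface}

We first describe one step from a fixed point $x$. Let $z=\rho_h(x)/\ep$. Let $\iota=+$ if $z\ge0$ and $\iota=-$ otherwise, and let $s=s_\iota(x)$. We write $L^x$ for the operator $L_\iota$ with coefficients frozen at $x$. With a standard normal vector $\xi$, put
$$
y_t=x+t\,b_\iota(x)+\sqrt t\,\sigma_\iota(x)\xi\quad(0<t\le h),\qquad\Xi=1+|\xi|.
$$
Then $y_t$ has the law of $\bar Y_t$, and $|y_t-x|\le C\ep\Xi$. We can write $D\rho(x)\cdot\sigma_\iota(x)\xi=s\xi_0$, where $\xi_0$ is the component of $\xi$ along a unit vector. By Taylor's formula,
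\begin{equation}\label{taylor}
|\rho(y_t)-\rho(x)-\sqrt t\,s\xi_0|\le Ct\,\Xi^2,\qquad
|\rho_h(y_h)-\ep(z+s\xi_0)|\le Ch\,\Xi^2 .
\end{equation}

Let $\Omega$ be the event $\{C_0\ep\Xi\ge|\rho(x)|\}$. We choose $C_0$ so large that the following holds off $\Omega$: the values of $\rho$ and $\rho_h$ on the segment $[x,y_t]$, and the numbers $\rho(x)+\sqrt t\,s\xi_0$ and $z+s\xi_0$, all have the strict sign $\iota$. On $\Omega$ we have $|\rho(x)|+|\rho(y_t)|\le C\ep\Xi$. The Gaussian tail of $\Xi$ gives
\begin{equation}\label{Omega}
\E\big[\Xi^2\one_\Omega\big]\le Ce^{-c\rho(x)^2/h}\le C\omega(x).
\end{equation}
We claim that also
\begin{equation}\label{sign}
\bP\Big(\rho(y_t)\big(\rho(x)+\sqrt t\,s\xi_0\big)\le0\Big)+\bP\Big(\rho_h(y_h)(z+s\xi_0)\le0\Big)\le C\ep\,\omega(x).
\end{equation}
Both events lie in $\Omega$, so for $x\notin\cT$ this follows from the middle term of \eqref{Omega}. If $x\in\cT$, then $s\ge c$. By \eqref{taylor}, each event confines $\xi_0$ to distance $C\ep\Xi^2$ from a fixed number. Its intersection with $\{n\le\Xi<n+1\}$ thus has probability at most $C\ep n^{d+1}e^{-(n-1)^2/2}$. Summing over $n+1\ge|\rho(x)|/(C_0\ep)$ proves \eqref{sign}.

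Now let $w$ be continuous and of at most linear growth on $[\tau-h,\tau]\times\R^d$. Assume that the weak derivatives $\partial_\tau w$, $Dw$, $D^2w$ are bounded by an integrable function of time. Since $y_t$ has a density, It\^o's formula and mollification give
\begin{equation}\label{ito}
\Pi w(\tau-h)(x)-w(\tau,x)=\int_0^h\E\,(L^x-\partial_\tau)w(\tau-t,y_t)\,dt .
\end{equation}
The coefficients of $L^x-L$ at $y_t$ are bounded by $C(\ep\Xi+\one_\Omega)$. Therefore
\begin{equation}\label{crude}
\E|(L^x-L)w(\tau-t,y_t)|\le C\big(\ep+\omega(x)\big)\,\big\|(|Dw|+|D^2w|)(\tau-t,\cdot)\big\|_{L^\infty}.
\end{equation}

These estimates suffice to prove a discrete analogue of \eqref{fixed time}.

\begin{lemma}\label{lem layer}
For $r\ge\ep$ and $0\le n\le N$, we have
$$
\Pi^n\omega_r\le\frac{Cr}{\sqrt{(n+1)h}} .
$$
\end{lemma}

\begin{proof}
Since $\omega_r$ increases with $r$, we may assume that $r^2=kh$ with an integer $k\ge k_0$. The number $k_0\ge4\kappa^{-2}$ will be chosen at the end, and the constants below do not depend on it. Let
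$$
B=\max_{0\le n\le N}\frac{\sqrt{(n+1)h}}r\,|\Pi^n\omega_r|_0<\infty .
$$
The terms with $n<4k$ are at most $2$. We therefore consider $4k\le n\le N$.

Let $w(\tau)=P_\tau\omega_r$. For $\tau\le r^2$ we use \eqref{est u} with $\gamma=2$ and $|\omega_r|_2\le Cr^{-2}$. For $\tau>r^2$ we use it with $\gamma=0$ and initial function $w(\tau/2)$, which is bounded by \eqref{fixed time}. This gives
$$
|Dw|+|D^2w|\le Cr(r^2+\tau)^{-3/2}.
$$
Summing \eqref{ito} over the time steps and using \eqref{crude} and \eqref{fixed time}, we get
\begin{equation}\label{layer sum}
\Pi^n\omega_r\le\frac{Cr}{\sqrt{nh}}+C\sum_{j=1}^n\frac{hr}{(r^2+jh)^{3/2}}\big(\ep+\Pi^{n-j}\omega\big).
\end{equation}
The terms containing $\ep$ add up to at most $C\ep\le Cr/\sqrt{nh}$.

By \eqref{weight}, $\omega(x)\le C\E\omega(y_t)$. Hence \eqref{occ} implies
\begin{equation}\label{discrete occ}
h\sum_{i=0}^{k'-1}\Pi^i\omega\le C\ep\sqrt{k'h}\;\omega_{\sqrt{k'h}}\qquad\text{for }4\kappa^{-2}\le k'\le N.
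\end{equation}
With $k'=n$, this bounds the remaining terms of \eqref{layer sum} with $j>n/2$ by $Cr\ep/(nh)\le Cr/\sqrt{nh}$.

We cover the indices $j\le n/2$ by blocks $(l-1)k<j\le lk$, where $1\le l\le\lceil n/(2k)\rceil$. Note that $n-lk\ge n/4$. By \eqref{discrete occ} with $k'=k$, block $l$ contributes at most
$$
Cr^{-2}l^{-3/2}\,\ep r\,\Pi^{n-lk}\omega_r\le Cl^{-3/2}\,\frac\ep r\cdot\frac{Br}{\sqrt{nh}} .
$$
Summing in $l$, we arrive at $B\le C+Ck_0^{-1/2}B$. A sufficiently large $k_0$ gives $B\le C$.
\end{proof}

\subsection{The one-step error and the correctors}

In this subsection, $\gamma\in[0,2]$, $|f|_\gamma\le1$, and $u,J$ are as in Lemma \ref{lem u}. For $x\in\cT$ and $z\in\R$, put
$$
\delta=\theta-\theta_*,\qquad\varphi(x,z)=(z+\theta(x))^+,\qquad
\chi(x,z)=\Phi\big(z;s_+(x),s_-(x)\big)-\varphi^2+2\delta\varphi .
$$
The operator $S$ in \eqref{def S} acts on the variable $z$, with $(p,q)=(s_+(x),s_-(x))$. All products with $J$ are extended by zero outside $\cT$. The function $G=\delta J$ has the same support property as $J$ and satisfies \eqref{est J}. In the one-step formulas below, $2h\le\tau\le T$, and the right-hand sides are evaluated at $\tau$, $x$, and $z=\rho_h(x)/\ep$.

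\begin{lemma}\label{lem step u}
We have
$$
\Pi u(\tau-h)-u(\tau)=hG\,(S-1)\varphi-\frac h2J\,(S-1)\chi+O\big(hM(h+\ep\omega)\big).
$$
\end{lemma}

\begin{proof}
In \eqref{ito} we write $(L^x-\partial_\tau)u=(L^x-L_\iota)u+(L_\iota-L)u$. Note that $\tau/2\le\tau-t\le\tau$.

The coefficients of $L^x-L_\iota$ at $y_t$ are $O(\ep\Xi)$, and their expectations are $O(h)$. By \eqref{est u}, the values of $Du$ and $D^2u$ at $(\tau-t,y_t)$ differ from those at $(\tau-t,x)$ by $O(M\ep\Xi+m\one_\Omega)$. If $x\in\Gamma$, either one-sided value may be used here. It follows from \eqref{Omega} that
$$
\E(L^x-L_\iota)u(\tau-t,y_t)=O\big(M(h+\ep\omega)\big).
$$

Almost surely, the term $(L_\iota-L)u(\tau-t,y_t)$ vanishes unless $\iota\rho(y_t)<0$. This event lies in $\Omega$. On it, \eqref{jump} and \eqref{est J} show that the term equals $-\frac\iota2s^2J(\tau,x)+O(M\ep\Xi)$. By \eqref{Omega} and \eqref{sign},
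$$
\E(L_\iota-L)u(\tau-t,y_t)=-\frac\iota2s^2J\;\bP\big(\iota(\rho(x)+\sqrt t\,s\xi_0)<0\big)+O(M\ep\omega).
$$
Since $\rho(x)=\ep(z+\theta)$, the integral of the main term over $(0,h)$ is $\frac h2J\psi$, where
$$
\psi=-\iota s^2\int_0^1\bP\big(\iota(z+\theta+\sqrt t\,s\xi_0)<0\big)\,dt .
$$
It remains to identify $\psi$ for $x\in\cT$. It\^o's formula in one dimension gives
$$
(S-1)\varphi^2=s^2\int_0^1\bP\big(z+\theta+\sqrt t\,s\xi_0>0\big)\,dt .
$$
Using \eqref{cell}, we conclude for both signs $\iota$ that
$$
\psi=(S-1)\varphi^2-s_+^2\one_{z\ge0}=(S-1)(\varphi^2-\Phi)=2\delta(S-1)\varphi-(S-1)\chi .
$$
This proves the assertion.
\end{proof}

The first corrector cancels the term containing $\chi$.

\begin{lemma}\label{lem step A}
Let $A(\tau,x)=J(\tau,x)\chi(x,\rho_h(x)/\ep)$. Then $|A|\le Cm\,\omega_{\sqrt\tau}$ for $0<\tau\le T$. For $2h\le\tau\le T$,
$$
\Pi A(\tau-h)-A(\tau)=J\,(S-1)\chi+O\big(M(\ep\omega+h\tau^{-1/2}\omega_{\sqrt\tau})\big).
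$$
\end{lemma}

\begin{proof}
By \eqref{form Phi}, we have $\chi=c_1(x)\one_{z\ge0}+\chi_0$, where $c_1=\delta^2+c_0(s_+^2+s_-^2)$ and
$$
\chi_0=\Phi_0+\begin{cases}
((z+\theta)^-)^2+2\delta(z+\theta)^-,&z\ge0,\\
-((z+\theta)^+)^2+2\delta(z+\theta)^+,&z<0.
\end{cases}
$$
The added terms vanish for $|z|>\sup|\theta|$. Thus $\chi_0$ and its first derivatives in $(x,z)$ are $O(e^{-\kappa|z|})$ on each side of $\{z=0\}$. In particular $\chi$ is bounded, which gives the first claim.

Write $Z=\rho_h(y_h)/\ep$ and $\tilde Z=z+s\xi_0$. We have $|Z-z|+|\tilde Z-z|\le C\Xi$, and $|Z-\tilde Z|\le C\ep\Xi^2$ by \eqref{taylor}. If $Z\tilde Z>0$, then \eqref{est J} gives
$$
\big|J(\tau-h,y_h)\chi_0(y_h,Z)-J(\tau,x)\chi_0(x,\tilde Z)\big|\le CM\ep\,e^{C\Xi}e^{-\kappa|z|}.
$$
If $Z\tilde Z\le0$, the left-hand side is at most $Cm$. By \eqref{sign} and $e^{-\kappa|z|}\le C\omega(x)$, its expectation is $O(M\ep\omega)$. This settles the part of $A$ containing $\chi_0$.

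The function $J_1=c_1J$ satisfies \eqref{est J}. The remaining part of $\Pi A(\tau-h)-A(\tau)$ is
$$
\one_{z\ge0}\big(\Pi J_1(\tau-h)-J_1(\tau)\big)+\E\big[J_1(\tau-h,y_h)(\one_{Z\ge0}-\one_{z\ge0})\big].
$$
The first term is $O(hm\tau^{-1}\omega_{\sqrt\tau})$ by \eqref{ito}, \eqref{est J}, and \eqref{weight}. The integrand in the second term vanishes off $\Omega$. We replace $J_1(\tau-h,y_h)$ by $J_1(\tau,x)$, and then $Z$ by $\tilde Z$. By \eqref{Omega} and \eqref{sign}, each replacement costs $O(M\ep\omega)$. What remains is $J_1\,(S-1)\one_{z\ge0}$, as required.
\end{proof}

The second corrector cancels the term containing $\varphi$. Its value at time $T$ is the coefficient in the expansion.

\begin{lemma}\label{lem step v}
Let $\gamma>0$. There is a function $v=w-G\rho^+$ on $(0,T]\times\R^d$, with $w(\tau,\cdot)\in C^1$, such that
\begin{equation}\label{size v}
|v|\le C\tau^{(\gamma-1)/2}\omega_{4\sqrt\tau}
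\end{equation}
and, for $2h\le\tau\le T$,
\begin{equation}\label{step v}
\Pi v(\tau-h)-v(\tau)=-\ep G\,(S-1)\varphi+O\big(hM(\ep+\omega)\big).
\end{equation}
The integral \eqref{def E} converges absolutely and equals $v(T,x)$.
\end{lemma}

\begin{proof}
Since $|\rho|\le C\sqrt\tau$ on the support of $G$, we have
\begin{equation}\label{G rho}
|\partial_\tau^iD^k(G\rho)|\le Cm\,\tau^{1/2-i-k/2}\omega_{\sqrt\tau}.
\end{equation}
Define
$$
F=\one_{\rho>0}(\partial_\tau-L)(G\rho),\qquad w(\tau)=\int_0^\tau P_{\tau-t}F(t)\,dt .
$$
Then $|F|\le CM\omega_{\sqrt\tau}$. By \eqref{fixed time} and $\gamma>0$,
$$
|w(\tau)|\le C\omega_{4\sqrt\tau}\int_0^\tau M(t)\sqrt{t/\tau}\,dt\le C\tau^{(\gamma-1)/2}\omega_{4\sqrt\tau}.
$$
This proves \eqref{size v}. Lemma \ref{lem pde}(i), started from any positive time, shows that $(\partial_\tau-L)w=F$. Lemma \ref{lem pde}(ii) with $r^2=\tau/2$ and \eqref{G rho} then give $w(\tau,\cdot)\in C^1$ and
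$$
|\partial_\tau w|+|Dw|+|D^2w|\le CM .
$$

Set $v_-=w$ and $v_+=w-G\rho$, so that $v=v_\pm-G\rho^\mp$ for either sign. Both functions satisfy the last bound, and $(\partial_\tau-L)v_\pm=0$ in $\{\pm\rho>0\}$. Choose the sign so that $\pm\rho(x)\ge0$. Then $v(\tau,x)=v_\pm(\tau,x)$, and $(\partial_\tau-L)v_\pm(\tau-t,y_t)=O(M\one_\Omega)$. By \eqref{ito} and \eqref{crude},
$$
\Pi v_\pm(\tau-h)-v_\pm(\tau)=O\big(hM(\ep+\omega)\big).
$$
Next, both $\rho(y_h)^\mp$ and $(\rho(x)+\ep s\xi_0)^\mp$ vanish off $\Omega$ and are $O(\ep\Xi)$. By \eqref{est J}, \eqref{taylor}, and \eqref{Omega},
$$
\E\big[G(\tau-h,y_h)\rho(y_h)^\mp\big]=G(\tau,x)\,\E(\rho(x)+\ep s\xi_0)^\mp+O(hM\omega).
$$
For $x\in\cT$ the last expectation equals $\ep(S-1)\varphi$, because $\E\xi_0=0$ and $\rho(x)^\mp=0$. This proves \eqref{step v}.

The occupation times formula, Fatou's lemma, and \eqref{fixed time} yield
$$
\E_x(\ell_{t_2}-\ell_{t_1})\le C\liminf_{r\to0}\frac1r\int_{t_1}^{t_2}P_t\omega_r(x)\,dt\le C\int_{t_1}^{t_2}t^{-1/2}\,dt .
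$$
Since $m(T-t)t^{-1/2}$ is integrable on $(0,T)$, the integral \eqref{def E} converges absolutely. For $0<\tau<T$, the formulas of It\^o and Tanaka applied to $G(T-t,X_t)\rho(X_t)^+$ give
$$
\frac12\E_x\int_0^{T-\tau}G(T-t,X_t)\,d\ell_t
=\int_\tau^TP_{T-t}F(t)\,dt-G(T)\rho^++P_{T-\tau}\big(G(\tau)\rho^+\big),
$$
with the right-hand side evaluated at $x$. The last term is $O(\tau^{\gamma/2})$ by \eqref{G rho} and \eqref{fixed time}. Letting $\tau\to0$ gives $\cE(T,x)=v(T,x)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}

We may assume that $|f|_\gamma\le1$. The assertions about $\cE$ are contained in Lemma \ref{lem step v}. For $1\le j\le N$, set
$$
\Psi_j=u(jh)+\ep v(jh)+\frac h2A(jh).
$$
The main terms in Lemmas \ref{lem step u}, \ref{lem step A}, and \ref{lem step v} cancel. Thus, for $j\ge2$,
$$
|\Pi\Psi_{j-1}-\Psi_j|\le ChM(jh)\Big(h+\ep\omega+h(jh)^{-1/2}\omega_{\sqrt{jh}}\Big).
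$$
We apply $\Pi^{N-j}$, use Lemma \ref{lem layer}, and sum in $j$. This gives
\begin{equation}\label{sum}
|\Pi^{N-1}\Psi_1-\Psi_N|\le Ch^2\sum_{j=2}^N\frac{(jh)^{(\gamma-3)/2}}{\sqrt{(N-j+1)h}}\le CR_\gamma(h).
\end{equation}

It remains to treat the two ends. Since $m$ is integrable at zero, \eqref{ito} and \eqref{crude} imply
\begin{equation}\label{last step}
|\Pi f-u(h)|\le Ch^{\gamma/2}(\ep+\omega).
\end{equation}
Together with the bounds for $v(h)$ and $A(h)$, this gives $|\Pi f-\Psi_1|\le Ch^{\gamma/2}(\ep+\omega_{4\ep/\kappa})$. By Lemma \ref{lem layer},
$$
|\Pi^Nf-\Pi^{N-1}\Psi_1|\le Ch^{(1+\gamma)/2}\le CR_\gamma(h).
$$
Finally, $\Psi_N=u(T)+\ep\,\cE(T,\cdot)+O(h)$. Combining these estimates with \eqref{sum}, we obtain \eqref{expansion}. \qed

\subsection{Proof of Corollary \ref{cor shift}}

When $\theta=\theta_*$ we have $\cE=0$, and the first assertion is \eqref{expansion} with $\gamma>1$. The second follows from the case $\gamma=1$ and the Kantorovich--Rubinstein duality. \qed

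\section{Proofs of Theorems \ref{thm tv} and \ref{thm sharp}}\label{sec other}

\begin{proof}[\bf Proof of Theorem \ref{thm tv}]
Let $\gamma=0$ and $|f|_0\le1$. We first check that \eqref{last step} still holds. It is trivial if $|\rho(x)|\le\ep(1+\sup|\theta|)$, since then $\omega(x)\ge c$. Otherwise $\iota$ is the sign of $\rho(x)$. Let $X^\iota$ solve the equation with the smooth coefficients $(b_\iota,\sigma_\iota)$, starting from $x$ and driven by the same Brownian motion as $X$. The two processes coincide until they reach $\Gamma$. By the exponential martingale inequality, this happens before time $h$ with probability at most $Ce^{-c\rho(x)^2/h}\le C\omega(x)$. By the classical parametrix expansion \cite[Chapter 1]{Fri}, the densities of $X_h^\iota$ and $y_h$ at a point $y$ differ by at most $C\ep h^{-d/2}e^{-c|y-x|^2/h}$. These two facts give \eqref{last step}.

For the other steps we use \eqref{est u}, \eqref{ito}, and \eqref{crude}. By Lemma \ref{lem layer},
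$$
|\Pi^Nf-P_Tf|\le C\sum_{j=1}^N\frac1j\big(\ep+\Pi^{N-j}\omega\big)
\le C\ep\sum_{j=1}^N\frac1{j\sqrt{(N-j+1)h}}\le C\ep\log N .
$$

If $\theta=\theta_*$, then $G=0$. Lemmas \ref{lem step u} and \ref{lem step A} hold for $\gamma=0$, so the proof of Theorem \ref{thm main} applies with $v=0$. It yields the bound $CR_0(h)=C\sqrt h$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm sharp}]
The local time increases only when $X_t\in\Gamma$, which proves the first assertion.

Suppose that $s_+(x_0)\ne s_-(x_0)$ for some $x_0\in\Gamma$. Take $g\in C_0^\infty(\cT)$ with $g(x_0)=1$, and let $f=g\rho^2/s_\pm^2$ in $\{\pm\rho\ge0\}$. Then $f\in C^{1,1}$. The function $Lf$ is piecewise smooth, and both of its traces on $\Gamma$ equal $g$. Hence $|Lf-1|\le C|x-x_0|$. The function
$$
\tilde w(\tau)=u(\tau)-f-\tau=\int_0^\tau P_t(Lf-1)\,dt
$$
satisfies $(\partial_\tau-L)\tilde w=Lf-1$, and $|\tilde w|\le Cr^3$ in $Q_r(2r^2,x_0)$. Lemma \ref{lem pde}(ii) with $A=Cr^3$ gives $|D^2\tilde w|\le Cr$ in $Q_{r/2}(2r^2,x_0)$. Therefore
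$$
J(\tau,x_0)\to2\big(s_+^{-2}-s_-^{-2}\big)(x_0)\ne0\quad\text{as }\tau\to0 .
$$
So $G(T,x_0)=-\theta_*(x_0)J(T,x_0)\ne0$ for small $T$. By Lemma \ref{lem step v}, the function $\cE(T,\cdot)+G(T,\cdot)\rho^+$ is $C^1$. It follows that $\cE(T,\cdot)$ is not differentiable at $x_0$, and in particular it is not identically zero.
\end{proof}

We close the section with the computation for Remark \ref{rmk obm}. Take $\rho(x)=x$, $\theta=0$, and $f(x)=x^+$. The explicit law of the oscillating Brownian motion \cite{KW} gives
$$
e(\tau):=u(\tau,0)=\frac{pq}{p+q}\sqrt{\frac{2\tau}\pi}.
$$
The backward equation yields $J(\tau,0)=2(p^{-2}-q^{-2})e'(\tau)$, and Tanaka's formula yields $\E_0\ell_t=2e(t)$. Since $\int_0^Te'(T-t)e'(t)\,dt=p^2q^2/(2(p+q)^2)$, we obtain
$$
\cE(T,0)=-2\beta(p-q)\big(p^{-2}-q^{-2}\big)\frac{p^2q^2}{2(p+q)^2}=\beta\,\frac{(p-q)^2}{p+q}.
$$

\section{Appendix}

We prove Lemma \ref{lem pde} from the following special case of \cite[Theorem 2.5]{KK}. Let $\tilde L$ be a uniformly elliptic non-divergence form operator on $\R^d$ with bounded measurable coefficients. Assume that its leading coefficients are Lipschitz in $y'=(y^1,\dots,y^{d-1})$, uniformly in $y^d$. Then for every $F\in L_{p_0}((0,T)\times\R^d)$, the equation $(\partial_\tau-\tilde L)w=F$ has a unique solution $w\in W^{1,2}_{p_0}$ with $w(0)=0$, and $\|w\|_{W^{1,2}_{p_0}}\le C\|F\|_{L_{p_0}}$.

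In a ball of fixed radius around a point of $\Gamma$, we can take $\rho$ as the coordinate $y^d$. In these coordinates $L$ is the restriction of such an operator $\tilde L$. Away from $\Gamma$ its coefficients are smooth. The usual localization and interpolation argument then gives
\begin{equation}\label{interior}
\|w\|_{W^{1,2}_{p_0}(Q_{1/2})}\le C\big(\|(\partial_\tau-L)w\|_{L_{p_0}(Q_1)}+\|w\|_{L_{p_0}(Q_1)}\big),
\end{equation}
and similarly for any pair of nested cylinders with the same top center.

\begin{proof}[\bf Proof of Lemma \ref{lem pde}]
(i) Let $w\in W^{1,2}_{p_0}((0,t)\times\R^d)$ vanish at time zero, and extend it by zero to negative times. Summing \eqref{interior} over a covering gives the corresponding estimate on the whole strip. Since $w(t)=\int_0^t\partial_\tau w$, Gronwall's inequality removes the term $\|w\|_{L_{p_0}}$. This a priori estimate is uniform over convex combinations of $L$ and the Laplacian. By the method of continuity, the problem $(\partial_\tau-L)w=F$, $w(0)=0$, is solvable in $W^{1,2}_{p_0}$ for every $F\in L_{p_0}$.

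Equation \eqref{sde} has a weak solution by \cite[Section 2.6]{K}. For any such solution, It\^o's formula with generalized derivatives \cite[Section 2.10]{K} gives
$$
w(\tau,x)=\E_x\int_0^\tau F(\tau-t,X_t)\,dt .
$$
Thus the one-dimensional marginals are uniquely determined. Uniqueness in law and the Markov property follow from \cite[Section 6.2]{SV}.

Since $P_\tau f=f+\int_0^\tau P_tLf\,dt$ for $f\in C_0^\infty$, the remaining assertion holds for smooth compactly supported $f$ and $F$. By dominated convergence and \eqref{interior}, it is preserved under pointwise limits with uniform bounds $|f|\le C(1+|x|)$ and $|F|\le C$. A monotone class argument completes the proof of (i).

(ii) We use tangential differentiation, as in \cite{KK,D,DX}. The assumptions on the interface are preserved when $\rho$ is replaced by $\rho(x_0+r\,\cdot)/r$, and those on the coefficients are preserved by parabolic scaling. So we may take $r=1$. By the classical interior estimates, it suffices to work near a point of $\Gamma$ in the coordinates above.

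Take difference quotients in $\tau$ and $y'$. The right-hand side of the equation for $\partial_\tau^iD_{y'}^kw$ consists of $\partial_\tau^iD_{y'}^kF$ and bounded multiples of first and second spatial derivatives of the functions $\partial_\tau^iD_{y'}^{k'}w$ with $k'<k$. By induction and \eqref{interior}, all these functions, up to any prescribed order, have $W^{1,2}_{p_0}$ norm at most $CA$ on a smaller cylinder. Since $p_0>d+2$, they and their spatial gradients are continuous and bounded by $CA$.

On either side of $\{y^d=0\}$, the equation expresses $D_{dd}w$, with smooth coefficients, in terms of $F$ and derivatives of $w$ that contain at most one differentiation in $y^d$. We differentiate this identity and argue by induction on the number of derivatives in $y^d$. This bounds the remaining derivatives by $CA$.
\end{proof}

\end{document}
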